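\documentclass[12pt,centertags]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,top=3cm,bottom=3cm,left=2.2cm,right=2.2cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mI}{\mathcal{I}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\mU}{\mathcal{U}}
\newcommand{\mW}{\mathcal{W}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\wG}{\widehat{G}}
\newcommand{\jm}{\langle\mu\rangle}
\newcommand{\var}{\varepsilon}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\spf}{sf}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\td}{Td}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ind}{Ind}
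\DeclareMathOperator{\End}{End}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}

\begin{document}

\title[Exact localization formula for $\eta$-invariants]
{Spectral flow and an exact localization formula for $\eta$-invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liu and Ma proved that the equivariant $\eta$-invariant of a circle or torus action equals a contribution of the fixed point set, up to an undetermined rational function with integral coefficients. We determine this function. The Laurent coefficients of the equivariant $\eta$-invariant are $\eta$-invariants of the fixed point set minus spectral flows of the Witten deformation. We also find an explicit denominator and the order at which the fixed point contribution may be truncated. Both are optimal.
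\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

By the localization theorem of Atiyah and Segal \cite{AS68}, the equivariant index of an elliptic operator is determined by data on the fixed point set. On a manifold with boundary, the index formula contains a further term, the $\eta$-invariant of Atiyah, Patodi and Singer \cite{APS75}, whose equivariant form is due to Donnelly \cite{Do78}. This term is not local, so any fixed point formula for it must contain a global correction.

Goette \cite{Go00} and Liu--Ma \cite{LM22} described the singularities of the equivariant $\eta$-invariant as a function on the group. Using this description and differential $K$-theory, Liu and Ma \cite{LM20} showed that for a circle action the global correction is a rational function with integral coefficients. They recently extended the result to tori and to $\eta$-forms \cite{LM26}. These theorems assert that the rational function exists. Its geometric computation is posed as an open problem in the introduction of \cite{LM20}. In this paper we solve that problem, for tori of any dimension.

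We begin with the statement of Liu and Ma. Let $G$ be a torus with Lie algebra $\mathfrak g$ and weight lattice $\wG\subset\mathfrak g^*$. We write $g^\mu=e^{i\mu(X)}$ for $g=e^X$ and $\mu\in\wG$. Let $Y$ be a closed odd dimensional manifold with a $G$-equivariant spin$^c$ structure, the action being nontrivial on each component. Let $\mS_Y$ be the spinor bundle, $L$ the associated line bundle, and $E$ an equivariant complex vector bundle. Fix an invariant metric $g^{TY}$, and invariant Hermitian metrics and connections on $L$ and $E$. Let $D=D^Y\otimes E$ be the Dirac operator and $\bar\eta_g(D)$ its equivariant reduced $\eta$-invariant.

Let $F=Y^G$ be the fixed point set, which may be empty. Its components $F_\alpha$ have odd dimensions $2d_\alpha-1$. The set
\[
A=\{g\in G: Y^g\neq F\}
\]
is the union of the finitely many proper isotropy groups. Fix $K\in\mathfrak g$ outside their Lie algebras, so that the induced vector field $K^Y$ vanishes exactly on $F$. The normal bundle $N$ of $F$ has a unique invariant complex structure for which
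\[
N|_{F_\alpha}=\bigoplus_vN_{\alpha,v},\qquad g|_{N_{\alpha,v}}=g^v,\qquad v(K)>0 .
\]
Only the weights $v$ for which $N_{\alpha,v}$ has positive rank $r_{\alpha,v}$ are listed. The spinor bundle $\mS_F$ is defined by $\mS_Y|_F=\mS_F\otimes\Lambda(\overline N^*)$.

For a Hermitian bundle $V$ of rank $r$ with connection, define virtual bundles with connection $P_k(V)$ by
\begin{equation}\label{Pk}
\sum_{k\geq0}P_k(V)x^k=\Big(\sum_{i=0}^r\Lambda^i(V)x^i(1-x)^{r-i}\Big)^{-1}.
\end{equation}
For a multi-index $\bk=(k_v)$ put $|\bk|=\sum_vk_v$ and $P_{\alpha,\bk}=\bigotimes_vP_{k_v}(N_{\alpha,v}^*)$, with the trivial $G$-action. Set
\begin{equation}\label{w}
w_{\alpha,\bk}(g)=\frac{\bar\eta_g(D^{F_\alpha}\otimes P_{\alpha,\bk}\otimes E)}
{\prod_v(1-g^{-v})^{r_{\alpha,v}}(1-g^v)^{k_v}} .
\end{equation}
The numerator is a Laurent polynomial whose coefficients are ordinary reduced $\eta$-invariants of $F_\alpha$. The denominator has no zero on $G\setminus A$. For a finite set $\mI$ of pairs $(\alpha,\bk)$, put
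\begin{equation}\label{Q}
Q_{\mI}(g)=\bar\eta_g(D)-\sum_{(\alpha,\bk)\in\mI}w_{\alpha,\bk}(g),\qquad g\in G\setminus A .
\end{equation}

\begin{thm}[{\cite[Theorems 0.5 and 0.6]{LM20}}]\label{tLM}
Let $G=S^1$ and $\mI=\{(\alpha,\bk):\max_vk_v\leq\mN\}$. There is $\mN_0$ such that for $\mN>\mN_0$, the function $Q_\mI$ is rational with integral coefficients and has no pole on $S^1\setminus A$.
\end{thm}

Our formula has two ingredients. The first is the weight $\mu$ subbundle $\mW_\mu$ of
\[
\mS_F\otimes\Sym(N^*)\otimes E|_F .
\]
It has finite rank. We denote by $D^F_\mu$ its Dirac operator on $F$. The second is the Witten deformation
\[
D_T=D-iTc(K^Y),\qquad T\geq0 .
\]
Let $D_{T,\mu}$ be its restriction to the sections of weight $\mu$, and define the total spectral flow
\begin{equation}\label{sf}
\spf_\mu=\lim_{\kappa\to0^+}\ \lim_{T_0\to+\infty}\spf\{D_{T,\mu}+\kappa\}_{0\leq T\leq T_0}\in\Z .
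\end{equation}
The effect of $\kappa$ is to count an eigenvalue which tends to $0$ as nonnegative.

\begin{thm}\label{tA}
The limit \eqref{sf} exists. The numbers $\spf_\mu$ and $\bar\eta(D^F_\mu)$ grow at most polynomially in $\mu$, and vanish when $\mu(K)$ is large. As distributions on $G\setminus A$,
\begin{equation}\label{main}
\bar\eta_g(D)=\sum_{\mu\in\wG}\big(\bar\eta(D^F_\mu)-\spf_\mu\big)g^\mu .
\end{equation}
\end{thm}

Liu and Ma asked whether $\sum_\mu\bar\eta(D^F_\mu)g^\mu$ is a distribution, and how it differs from $\bar\eta_g(D)$. Theorem \ref{tA} answers both questions. They predicted the shape of \eqref{main} by a formal computation at the end of the introduction of \cite{LM20}, for $G=S^1$ and $Y$ an equivariant boundary.

We next make \eqref{main} a pointwise identity. For a primitive $\beta\in\wG$ with $\beta(K)>0$ and an integer $l\geq1$, let $H_{\beta,l}=\{g:g^{l\beta}=1\}$. Put
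\begin{equation}\label{Delta}
\Delta(g)=\prod_{\beta,l}\Phi_l(g^\beta)^{e_{\beta,l}},\qquad
e_{\beta,l}=\begin{cases}\frac12(\dim Y^{H_{\beta,l}}+1)&\text{if }Y^{H_{\beta,l}}\neq F,\\ 0&\text{otherwise.}\end{cases}
\end{equation}
Here $\Phi_l$ is the $l$-th cyclotomic polynomial, and $\dim$ is the largest dimension of a component. If $e_{\beta,l}\neq0$, then $H_{\beta,l}$ is an open subgroup of a proper isotropy group. So the product is finite and has no zero on $G\setminus A$. For $G=S^1$ and $K>0$ it is $\prod_{a\in A}(g-a)^{(\dim Y^a+1)/2}$.

\begin{thm}\label{tB}
The formal product $\Delta(g)\sum_\mu\big(\bar\eta(D^F_\mu)-\spf_\mu\big)g^\mu$ has only finitely many nonzero coefficients. Its value at every $g\in G\setminus A$ is $\Delta(g)\bar\eta_g(D)$.
\end{thm}

Let $\mathcal A_K$ be the ring obtained from $\R[\wG]$ by inverting all $1-g^{-\beta}$ with $\beta(K)>0$. For $f\in\mathcal A_K$, let $\mE_K(f)$ be the formal series obtained by expanding each $(1-g^{-\beta})^{-1}$ as $\sum_{j\geq0}g^{-j\beta}$. This series determines $f$. For $G=S^1$ and $K>0$ it is the Laurent expansion at infinity. Our main result is the following exact form of Theorem \ref{tLM}.

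\begin{thm}\label{tC}
Let $\mI$ be a finite set containing $\mI_0=\{(\alpha,\bk):|\bk|\leq d_\alpha\}$. Then $Q_\mI\in\mathcal A_K$ is a rational function with integral coefficients and no pole on $G\setminus A$. It is given by
\begin{equation}\label{exact}
\mE_K(Q_\mI)=\sum_{(\alpha,\bk)\notin\mI}\mE_K(w_{\alpha,\bk})-\sum_{\mu\in\wG}\spf_\mu\,g^\mu .
\end{equation}
Each coefficient on the right is a finite sum of integers. Moreover, $\Delta\,Q_{\mI_0}$ is a virtual character of $G$.
\end{thm}

In particular, Theorem \ref{tLM} holds as soon as $\mN\geq\frac12(\dim F+1)$. The threshold $\mN_0$ of \cite{LM20} is at least $r^2((m+1)(2m+1)r^2-1)$, where $r=r_{\alpha,v}$ and $m=\dim F_\alpha$. Examples \ref{ex1} and \ref{ex2} show that neither $\Delta$ nor our truncation order can be lowered in general. We treat $\eta$-invariants only, and do not compute the rational function for the $\eta$-forms of positive degree considered in \cite{LM26}.

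Let us describe the proof and its sources. The deformation by a Killing field goes back to Witten \cite{Wi82}; see \cite{Ta89,WZ98,LMZ03} for Dirac operators. For a fixed weight, the behaviour of the spectrum as $T\to+\infty$ is an instance of the analytic localization of Bismut and Lebeau \cite{BL91}. Dai--Zhang \cite{DZ00} and Zhang \cite{Z03} combined this localization with the Atiyah--Patodi--Singer boundary condition. The difficulty in \eqref{main} is that the $\eta$-invariant involves the whole spectrum and all weights at once. We first change $D$ into an operator $\mD_0$ for which the square of the Witten deformation preserves the parity of $\Lambda(\overline N^*)$ near $F$. A degree count in the manner of Getzler \cite{Ge86} shows that this changes $\bar\eta_g$ only by a spectral flow. We then regularize the sign function with a compactly supported Fourier cut-off, so that finite propagation speed \cite{CGT82} applies. The continuous part of the variation in $T$ now vanishes identically: near $F$ by parity, and elsewhere because $g$ moves points. Rationality follows from \eqref{main}, because a bounded function with integral Fourier coefficients is a Laurent polynomial. We do not use Theorem \ref{tLM} or \cite{LM26}. The comparison theorem of \cite{LM22} is used only for the exponents in \eqref{Delta}.

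Here is the plan. Section \ref{s1} gives estimates for $\eta$-invariants which are uniform in $g$ and $\mu$. Section \ref{s2} studies the Witten deformation. Section \ref{s3} contains the proofs of Theorems \ref{tA}--\ref{tC}, an application to manifolds with boundary, and the examples.

\medskip
\noindent\textbf{Notation}: We identify the representation ring $R(G)$ with $\Z[\wG]$. The group acts on sections by $(gu)(y)=g\,u(g^{-1}y)$. A subscript $\mu$ on an invariant operator denotes its restriction to the sections with $gu=g^\mu u$. We fix a norm on $\mathfrak g^*$ and put $\jm=1+|\mu|$. The letters $C,c,p$ denote positive constants which may change from line to line. The Clifford relation is $c(e)^2=-|e|^2$. In a spectral flow \cite{APS76}, upward crossings count positively and $0$ is regarded as positive.

\section{Equivariant $\eta$-invariants}\label{s1}

In this section we prepare the estimates which allow us to treat $\eta$-invariants as distributions on $G$. Section \ref{s11} measures how far an element $g\notin A$ moves points. Section \ref{s12} recalls the variation formulas. Section \ref{s13} gives bounds on $Y$ in terms of $g$, and bounds on $F$ in terms of $\mu$.

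\subsection{Torus action}\label{s11}

Put $\rho=|K^Y|$. This invariant Lipschitz function is comparable near $F$ with the distance to $F$, and is positive elsewhere. For $0<\delta\leq1$ set
\[
G_\delta=\{g\in G: d(gy,y)\geq\delta\rho(y)\text{ for all }y\in Y\}\subset G\setminus A .
\]

\begin{lemma}\label{lG}
\textup{(a)} Every compact subset of $G\setminus A$ lies in some $G_\delta$.

\textup{(b)} There are $c>0$ and a finite set $\mathcal B\subset\{\beta\in\wG:\beta(K)>0\}$, containing the weights of $N$, with the following property. If $\Theta(g)=\prod_{\beta\in\mathcal B}(1-g^{-\beta})$ is nonzero, then $g\in G_{c|\Theta(g)|}$.
\end{lemma}

\begin{proof}
In exponential coordinates near $F$, an element $g\notin A$ acts linearly on $N$ without the eigenvalue $1$. Outside $F$ it has no fixed point. So (a) follows by compactness.

By the Mostow--Palais theorem there is an equivariant embedding $j=(j_\beta)$ of $Y$ in a unitary representation $\bigoplus_\beta V_\beta$. After conjugating some summands we may assume that all $\beta(K)\geq0$. Let $\mathcal B$ consist of those $\beta$ with $\beta(K)>0$, together with the weights of $N$. Since $dj(K^Y)=(i\beta(K)j_\beta)$, we have
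\[
\rho(y)^2\leq C\sum_{\beta(K)>0}|j_\beta(y)|^2,\qquad
\sum_\beta|g^\beta-1|^2|j_\beta(y)|^2\leq C\,d(gy,y)^2 .
\]
As $|g^\beta-1|\geq2^{1-|\mathcal B|}|\Theta(g)|$ for $\beta\in\mathcal B$, we obtain (b).
\end{proof}

\subsection{Regularization and variation formulas}\label{s12}

Let $\omega$ be an even Schwartz function on $\R$ with $\omega(0)=1$. With $\sgn(0)=1$, put
\begin{equation}\label{psi}
\phi_\omega(x)=\frac1\pi\int_0^\infty\omega(a)\frac{\sin ax}{a}\,da,\qquad
\psi_\omega=\tfrac12\sgn-\phi_\omega .
\end{equation}
The derivative $\phi_\omega'(x)=\frac1\pi\int_0^\infty\omega(a)\cos(ax)\,da$ is an even Schwartz function of integral $1$. Hence $\psi_\omega$ decreases rapidly, and is smooth except for a unit jump at $0$.

For $\omega_t(a)=e^{-a^2/4t}$ we write $\phi_t$ and $\psi_t$. Then $\phi_t'(x)=\sqrt{t/\pi}\,e^{-tx^2}$ and
\[
\tr[g\psi_t(D)]=\int_t^\infty\tr\big[gDe^{-t'D^2}\big]\frac{dt'}{2\sqrt{\pi t'}}+\frac12\tr|_{\ker D}[g].
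\]
By \cite{BF86,Z90}, $\tr[gDe^{-tD^2}]$ is bounded as $t\to0$ for each fixed $g$. By definition,
\begin{equation}\label{eta}
\bar\eta_g(D)=\lim_{t\to0}\tr[g\psi_t(D)] .
\end{equation}

Let $S_s$, $s_0\leq s\leq s_1$, be a smooth family of invariant self-adjoint elliptic differential operators of order one. Then
\begin{equation}\label{var}
\tr\psi_\omega(S_{s_1,\mu})-\tr\psi_\omega(S_{s_0,\mu})
=\spf\{S_{s,\mu}\}-\int_{s_0}^{s_1}\tr\big[\dot S_{s,\mu}\,\phi_\omega'(S_{s,\mu})\big]ds .
\end{equation}
Indeed, it is enough to check this on an interval where some $-\kappa<0$ is never an eigenvalue. There $\psi_\omega+1_{[-\kappa,0)}$ is smooth near the spectrum, with derivative $-\phi_\omega'$, and the spectral flow is the decrease in the number of eigenvalues in $[-\kappa,0)$. We may multiply \eqref{var} by $g^\mu$ and sum over $\mu$. Only finitely many of the spectral flows are nonzero.

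We also use the usual variation formula, which is Donnelly's index theorem \cite{Do78} on a cylinder; see \cite[Theorem 1.4]{LM20}. If $D'$ is obtained from $D$ along a path of invariant metrics and connections, then
\begin{equation}\label{CS}
\bar\eta_g(D')-\bar\eta_g(D)-\int_{[0,1]\times Y^g}\td_g(\nabla^{TY},\nabla^L)\ch_g(\nabla^E)\in\{\chi(g):\chi\in R(G)\}.
\end{equation}
The integral vanishes if the restrictions of the three connections to $Y^g$ are constant along the path.

\subsection{Uniform estimates}\label{s13}

\begin{lemma}\label{lheat}
Let $s$ range over a compact interval. Let $\mP_s$ be a smooth family of generalized Laplacians on an equivariant bundle over $Y$, and $\mathcal Q_s$ a smooth family of differential operators. There are functions $c_j(g,s)$, $j\geq-j_0$, continuous for $g\in G\setminus A$, with the following property. For every $J$ there are $C,p$ such that
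\[
\Big|\tr\big[g\mathcal Q_se^{-t\mP_s}\big]-\sum_{j<J}c_j(g,s)t^{j/2}\Big|\leq C\delta^{-p}t^{J/2}
\qquad(0<t,\delta\leq1,\ g\in G_\delta).
\]
\end{lemma}

\begin{proof}
Up to a uniform error of any given order in $t$, the kernel of $\mathcal Q_se^{-t\mP_s}$ is a finite sum of terms $t^{l/2}e^{-d_s(y,y')^2/4t}a_s(y,y')$, with $a_s$ smooth and supported near the diagonal \cite[Chapter 2]{BGV}. We evaluate at $(g^{-1}y,y)$. Outside a small fixed neighbourhood of $F$, the exponential is at most $e^{-c\delta^2/t}\leq C_q(t/\delta^2)^q$ for every $q$.

Near $F$ write $y=(x,Z)\in N$, and substitute $Z=uW$ with $u=\sqrt t$. Up to a power of $u$, we obtain integrals
\[
\int_F\int_{N_x}e^{-u^{-2}\varphi(x,uW)}b(x,uW)\,dW\,dx,\qquad\varphi=\tfrac14d_s(g^{-1}y,y)^2 .
\]
Here $b$ has compact support, and all derivatives of $b$ and $\varphi$ are bounded uniformly in $(g,s)$. Since $\varphi$ vanishes to second order at $Z=0$, the function $u^{-2}\varphi(x,uW)$ is smooth up to $u=0$, and its $u$-derivatives are bounded by polynomials in $|W|$. It is at least $c\delta^2|W|^2$. So every $u$-derivative of the integrand is bounded by $C(1+|W|)^pe^{-c\delta^2|W|^2}$. Taylor's formula in $u$ gives the lemma.
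\end{proof}

Take $\mathcal Q=D$, $\mP=D^2$ and $J=0$. The coefficients with $j<0$ vanish, because the trace is bounded for fixed $g$. By Lemma \ref{lG}, the convergence in \eqref{eta} is therefore locally uniform on $G\setminus A$, the function $\bar\eta_g(D)$ is continuous there, and
\begin{equation}\label{growth}
|\bar\eta_g(D)|\leq C|\Theta(g)|^{-p}\qquad\text{if }\Theta(g)\neq0 .
\end{equation}

\begin{lemma}\label{lF}
There are $C,p$ such that for all $\mu\in\wG$, $\lambda\geq1$ and $0<t\leq1$,
\[
\tr1_{[-\lambda,\lambda]}(D^F_\mu)\leq C(\jm\lambda)^p,\qquad|\tr\psi_t(D^F_\mu)|\leq C\jm^p .
\]
In particular $|\bar\eta(D^F_\mu)|\leq C\jm^p$. Also, $\mW_\mu=0$ when $\mu(K)$ is large.
\end{lemma}

\begin{proof}
Call a quantity tempered if it is bounded by a polynomial in $\jm$. All weights of $N^*$ are negative on $K$. Hence $\mW_\mu=0$ for large $\mu(K)$, and $\mW_\mu$ involves only the $\Sym^k(N^*)$ with $k\leq C\jm$. So the rank of $\mW_\mu$ is tempered. In the frames induced by fixed local unitary frames of the weight components of $\mS_F$, $N$ and $E$, every $C^l$ norm of its connection form is tempered.

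By the Lichnerowicz formula and commutation of covariant derivatives, the norm $\|(1+(D^F_\mu)^2)^{l/2}\cdot\|$ is equivalent to the Sobolev norm of order $l$, with tempered constants. By the Sobolev embedding, the Hilbert--Schmidt norm of $(1+(D^F_\mu)^2)^{-l/2}$ is tempered for $2l>\dim F$. This proves the first estimate.

Consider the heat parametrix of $(D^F_\mu)^2$ of a fixed high order \cite[\S2.5]{BGV}. Its coefficients are built from parallel transport and the coefficients of the operator, by differentiation and by integration along geodesics. Parallel transport is unitary, so its derivatives are tempered by variation of constants. Thus the coefficients are tempered in every $C^l$ norm. The error in the heat equation is tempered in $C^l$, uniformly for $t\leq1$, if the order is large in terms of $l$. The heat operator is a contraction for the norms above. Duhamel's formula and the Sobolev embedding now give
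\[
\Big|\tr\big[D^F_\mu e^{-t(D^F_\mu)^2}\big]-\sum_{-j_0\leq j<0}c_{j,\mu}t^{j/2}\Big|\leq C\jm^p\qquad(0<t\leq1).
\]
The trace is bounded for fixed $\mu$ by \cite{BF86}, so all $c_{j,\mu}$ vanish. Hence $\tr\psi_t(D^F_\mu)-\tr\psi_1(D^F_\mu)$ is tempered, uniformly in $t$. By the first estimate, so is $\tr\psi_1(D^F_\mu)$.
\end{proof}

\section{Witten deformation}\label{s2}

In Section \ref{s21} we deform $D$ into an operator $\mD_0$ which splits near $F$. In Section \ref{s22} we compare the $\eta$-invariants of the two operators. In Section \ref{s23} we localize the spectrum of their Witten deformations, keeping track of the dependence on the weight.

\subsection{A model near the fixed point set}\label{s21}

Let $\pi:N\to F$ be the projection and $\mU_\var=\{Z\in N:|Z|<\var\}$. Fix $\var_0>0$ so that the exponential map identifies $\mU_{5\var_0}$ with a neighbourhood of $F$. There $K^Y$ is a linear vertical vector field. Choose invariant cut-off functions $\chi_0$ and $\chi$ with values in $[0,1]$. We take $\chi_0=1$ on $\mU_{3\var_0}$ with support in $\mU_{4\var_0}$, and $\chi=1$ on $\mU_{\var_0}$ with support in $\mU_{2\var_0}$. If $F=\emptyset$, both functions are zero.

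The connection $\nabla^N$ splits $TN$ and defines a metric $\pi^*(g^{TF}\oplus g^N)$. Since $F$ is totally geodesic, the Jacobi equation shows that this metric differs from $g^{TY}$ by $O(|Z|^2)$. Identify $L$ and $E$ with $\pi^*(L|_F)$ and $\pi^*(E|_F)$ by radial parallel transport. Their connections differ from the pulled back ones by $O(|Z|)$. For $s\in[0,1]$, take the convex combination of the given metric and connections with the pulled back ones, with coefficients $1-s\chi_0$ and $s\chi_0$. Let $D(s)$ be the resulting Dirac operator and $c_s$ its Clifford action.

For $s=1$, the twisted spinor bundle over $\mU_{3\var_0}$ is $\pi^*(\mS_F\otimes\Lambda(\overline N^*)\otimes E)$. Let $\tau=\pm1$ be the parity operator of $\Lambda(\overline N^*)$. A horizontal vector $e$ acts by $c(e)\otimes\tau$. For $u\in N$, the vectors $u$ and $\bar u$ act by $\sqrt2\,u^*\wedge$ and $-\sqrt2\,i_{\bar u}$. Let $(e_i)$ and $(f_a)$ be real orthonormal frames of $TF$ and $N$, and let $\nabla^H_i$ be the derivative along the horizontal lift of $e_i$ for the pulled back connection. The fibres of $\pi$ are totally geodesic. So the formula for the Dirac operator of a Riemannian submersion \cite[\S4]{BC89} gives, on $\mU_{3\var_0}$,
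\[
D(1)=D^H+D^V+B,\qquad D^H=\sum_ic(e_i)\nabla^H_i,\qquad D^V=\sum_ac(f_a)\partial_{f_a}.
\]
Here $B$ is a universal real multiple of $\sum_{i,j}c(e_i)c(e_j)c(R^N(e_i,e_j)Z)$. It is invariant and self-adjoint.

For $s\in[1,2]$ put $D(s)=D(1)-(s-1)\chi_0B$ and $c_s=c_1$. For $s\in[0,2]$ set
\[
D(s,T)=D(s)-iTc_s(K^Y),\qquad\mD_T=D(2,T).
\]
Thus $D(0,T)=D_T$. We transport all these operators to the Hilbert space for $s=1$, using the positive square root of the ratio of the metrics and the square root of the ratio of the volume forms. The metrics agree to first order along $F$, the connections agree on $F$, and $B$ vanishes on $F$. Therefore, uniformly in $s$,
\begin{equation}\label{diff}
D(s,T)-\mD_T=O(\rho^2)\nabla+O(\rho)+T\,O(\rho^3).
\end{equation}

Put $D^V_T=D^V-iTc(K^Y)$ on $N$. The connection $\nabla^N$ preserves the Hermitian structure and the weight decomposition, so $\nabla^H_i$ commutes with $D^V_T$. Hence $D^H$ anticommutes with $D^V_T$, and
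\begin{equation}\label{split}
\mD_T^2=(D^H)^2+(D^V_T)^2\qquad\text{on }\mU_{3\var_0}.
\end{equation}
Since $\tau$ commutes with $D^H$ and anticommutes with $D^V_T$, it commutes with $\mD_T^2$ on $\mU_{3\var_0}$. This is the reason for removing $B$.

\subsection{The $\eta$-invariant of the model}\label{s22}

Put $\spf^0_\mu=\spf\{D(s)_\mu\}_{0\leq s\leq2}$. It vanishes for all but finitely many $\mu$.

\begin{prop}\label{pmodel}
Locally uniformly on $G\setminus A$,
\[
\lim_{t\to0}\tr[g\psi_t(\mD_0)]=\bar\eta_g(D)+\sum_\mu\spf^0_\mu\,g^\mu .
\]
\end{prop}

\begin{proof}
Fix $g\notin A$. For $s\in[0,1]$ consider
\[
\bar\eta_g(D(s))-\bar\eta_g(D)-\sum_\mu\spf\{D(s')_\mu\}_{0\leq s'\leq s}\,g^\mu .
\]
By \eqref{var} and Lemma \ref{lheat}, this is the integral over $[0,s]$ of a heat coefficient, so it is continuous in $s$. The restrictions of the connections to $Y^g=F$ do not depend on $s$. By \eqref{CS}, the expression takes values in a countable set. Hence it is zero.

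The convergence \eqref{eta} for the Dirac operator $D(1)$ is locally uniform on $G\setminus A$. By \eqref{var} on $[1,2]$, it remains to prove that
\begin{equation}\label{vanish}
\sqrt t\,\tr\big[g\chi_0Be^{-tD(s)^2}\big]\longrightarrow0\qquad(t\to0),
\end{equation}
uniformly for $s\in[1,2]$ and $g\in G_\delta$. By Lemma \ref{lheat}, it is enough to show that only positive powers of $t$ occur in the expansion.

Fix a point $x_0$ in a component of $F$ of dimension $m$, and put $n=\dim Y$. Use normal coordinates $x$ on $F$ at $x_0$, and trivialize the bundles on $F$ by radial parallel transport. The coefficients of $\mP=D(s)^2$ then lie in the even part of the Clifford algebra of $T_{x_0}Y$, tensored with $\End(E_{x_0})$. The \emph{degree} of a Clifford monomial will mean the number of tangential generators $c_i=c(e_i)$ in it. We give \emph{homogeneity} $1$ to $\partial_x,\partial_Z$ and homogeneity $-1$ to $x,Z$.

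We claim that every term in the Taylor expansion of $\mP$ has degree $0$, or has degree $\leq2$ and homogeneity $\leq0$, or has degree $\leq4$ and homogeneity $\leq-2$. With $b=2-s$, and braces for anticommutators,
\[
\mP=(D^H)^2+(D^V)^2+b\{D^H,B\}+b\{D^V,B\}+b^2B^2 .
\]
The part of $\nabla^H_i$ of positive degree has the form $\sum O(|x|)c_jc_k$. By the Lichnerowicz formula,
\[
(D^H)^2=(\nabla^H)^*\nabla^H+\tfrac14\mathrm{Scal}^F+\tfrac12\sum_{i,j}c_ic_j\Omega_{ij},
\]
where $\Omega_{ij}$ is the sum of a linear vertical vector field and an endomorphism of degree $0$. So the claim holds for $(D^H)^2$. It holds for $(D^V)^2$, $\{D^V,B\}$ and $B^2$, because $B$ has degree $2$ and is linear in $Z$. Finally,
\[
\{D^H,B\}=\sum_k\{c_k,B\}\nabla^H_k+\sum_kc_k[\nabla^H_k,B].
\]
Here $\{c_k,B\}$ has degree $1$ and is linear in $Z$. The second sum is linear in $Z$, and its part of degree $3$ vanishes by the Bianchi identity for $R^N$. This proves the claim.

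Let $\mP_j$ be the part of $\mP$ of homogeneity $2-j$. Then $\mP_0$ is the Euclidean Laplacian, and by the claim $\mP_j$ has degree at most $2\lfloor j/2\rfloor$. The rescaled heat kernel has the expansion
\[
t^{n/2}e^{-t\mP}(\sqrt t\,y,\sqrt t\,y')\sim\sum_{j\geq0}t^{j/2}k_j(y,y').
\]
By Duhamel's formula, $k_j$ is the kernel of
\[
\sum_{l\geq0}(-1)^l\sum_{\substack{j_1+\dots+j_l=j\\ j_i\geq1}}\ \int_{\substack{t_0+\dots+t_l=1\\ t_i\geq0}}
e^{-t_0\mP_0}\mP_{j_1}e^{-t_1\mP_0}\cdots\mP_{j_l}e^{-t_l\mP_0}\,dt_1\cdots dt_l .
\]
So $k_j$ is even and has degree at most $2\lfloor j/2\rfloor$.

By the proof of Lemma \ref{lheat}, the expansion of \eqref{vanish} is the integral over $x_0$ of
\[
\sum_{j\geq0}t^{(j+2-m)/2}\int_{N_{x_0}}\tr\big[gB(g^{-1}W)k_j(g^{-1}W,W)\big]dW .
\]
On the fibre at $x_0$, the element $g$ acts by an even element of degree $0$. Thus the element inside the trace is odd. The only odd Clifford monomial with nonzero trace on spinors is the product of all $n$ generators, which has degree $m$. If $j\leq m-2$, our element has degree at most $2+2\lfloor j/2\rfloor\leq m-1$, because $m$ is odd. These terms therefore vanish, and \eqref{vanish} follows.
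\end{proof}

\subsection{Localization of the spectrum}\label{s23}

Choose unitary coordinates $z_j$ on a fibre of $N$ in which $K$ acts by the diagonal matrix $(i\theta_j)$, with $\theta_j>0$. Let $\mathbf e_j$ and $\mathbf i_j$ be the exterior and interior products by the corresponding unit vectors. With $b_j=2\partial_{\bar z_j}+T\theta_jz_j$, we have $[b_j,b_j^*]=4T\theta_j$ and
\[
D^V_T=\sum_j(\mathbf e_jb_j+\mathbf i_jb_j^*),\qquad
(D^V_T)^2=\sum_j(b_j^*b_j+4T\theta_j\mathbf e_j\mathbf i_j).
\]
For $T>0$, the nonzero spectrum of $(D^V_T)^2$ is therefore bounded below by $4T\min_j\theta_j$. The kernel is the closed span of the holomorphic polynomials times $\exp(-\frac T2\sum_j\theta_j|z_j|^2)$, in exterior degree $0$.

Multiplication by this Gaussian, normalized by a constant on each $\bigotimes_v\Sym^{k_v}(N_{\alpha,v}^*)$, defines an isometry $J_T$ from $L^2(F,\mW_\mu)$ onto the weight $\mu$ part of the $L^2$ kernel of $D^V_T$ on $N$. The construction is equivariant for the structure group $\prod_vU(r_{\alpha,v})$, so $D^HJ_T=J_TD^F_\mu$. By \eqref{split}, a smooth section $u$ of weight $\mu$ with compact support in $\mU_{3\var_0}$ satisfies
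\begin{equation}\label{gap}
\|D^F_\mu J_T^*u\|^2+cT\|u-J_TJ_T^*u\|^2\leq\|\mD_Tu\|^2 .
\end{equation}
We put $I_T=\chi J_T$, regarded as a map into sections on $Y$.

\begin{lemma}\label{lest}
There is $C$ with the following property. Let $T\geq1$ and $s\in[0,2]$, let $u$ be a smooth section of weight $\mu$, and put $M=\|D(s,T)u\|+\|u\|$. Then
\[
T\|\rho^2u\|+\|D^F_\mu I_T^*u\|+\sqrt T\,\big(\|u\|-\|I_T^*u\|\big)\leq C\jm M .
\]
\end{lemma}

\begin{proof}
On sections of weight $\mu$, the operator $\nabla_{K^Y}+i\mu(K)$ is a bundle endomorphism independent of $\mu$. The operator $\{D(s),c_s(K^Y)\}+2\nabla_{K^Y}$ has order zero. Hence on these sections
\begin{equation}\label{square}
D(s,T)^2=D(s)^2+T^2|K^Y|_s^2+2T\mu(K)+T\,O(1),
\end{equation}
where $O(1)$ is a uniformly bounded endomorphism. By the elliptic estimate for $D(s)$, every $H^1$ section $u'$ of weight $\mu$ satisfies
\[
\|\nabla u'\|^2+T^2\|\rho u'\|^2\leq C\big(\|D(s,T)u'\|^2+T\jm\|u'\|^2\big).
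\]
Taking $u'=u$ gives $T\|\rho u\|^2\leq C\jm M^2$. Next take $u'=\rho u$, for which $\|D(s,T)u'\|\leq CM$. We obtain
\[
\|\rho\nabla u\|+T\|\rho^2u\|\leq C\jm M .
\]
It follows that $\|(1-\chi)u\|\leq C\jm M/T$, and, by \eqref{diff}, that $\|\mD_T(\chi u)\|\leq C\jm M$. It remains to apply \eqref{gap} to $\chi u$.
\end{proof}

Part (b) below is the usual Bismut--Lebeau localization, cf.\ \cite{BL91,WZ98}. We include the proof because we need it uniformly in $s$.

\begin{prop}\label{pspec}
\textup{(a)} There are $C,p$ such that for all $s\in[0,2]$, $T\geq0$, $\mu\in\wG$ and $\lambda\geq1$,
\[
\tr1_{[-\lambda,\lambda]}(D(s,T)_\mu)\leq C(\jm\lambda)^p .
\]

\textup{(b)} Fix $\mu$ and a bounded interval $\mathcal J$ whose endpoints are not eigenvalues of $D^F_\mu$. For large $T$ and all $s$, the operators $D(s,T)_\mu$ and $D^F_\mu$ have the same number of eigenvalues in $\mathcal J$.
\end{prop}

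\begin{proof}
(a) Let $u$ lie in the spectral subspace in question. If $T\geq C_1(\jm\lambda)^2$ with $C_1$ large, Lemma \ref{lest} gives
\[
\|I_T^*u\|\geq\tfrac12\|u\|,\qquad\|D^F_\mu I_T^*u\|\leq C\jm\lambda\|I_T^*u\| .
\]
We conclude by the min-max principle and Lemma \ref{lF}. For smaller $T$ we have $\|D(s)u\|\leq C(\jm\lambda)^2\|u\|$, and we conclude by Weyl's estimate on $Y$.

(b) Take any sequence $(s_j,T_j)$ with $T_j\to+\infty$, and put $\Pi_j=1_{\mathcal J}(D(s_j,T_j)_\mu)$. Let $\mathcal V$ be the range of $1_{\mathcal J}(D^F_\mu)$. For a smooth section $\sigma$ of $\mW_\mu$, Gaussian scaling gives
\[
\big\||Z|^lJ_T\sigma\big\|=O(T^{-l/2}),\qquad\big\||Z|^l\nabla J_T\sigma\big\|=O(T^{(1-l)/2}).
\]
Thus $\|I_T\sigma\|\to\|\sigma\|$. If $D^F_\mu\sigma=\lambda\sigma$, then also $(D(s_j,T_j)-\lambda)I_{T_j}\sigma\to0$ by \eqref{diff}. Hence $(1-\Pi_j)I_{T_j}\sigma\to0$ if $\lambda\in\mathcal J$, and $\Pi_jI_{T_j}\sigma\to0$ if $\lambda\notin\mathcal J$. In particular, the rank of $\Pi_j$ is at least $\dim\mathcal V$ for large $j$.

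Suppose that it is larger along a subsequence. Choose unit vectors $u_j$ in the range of $\Pi_j$ with $I_{T_j}^*u_j\perp\mathcal V$. By Lemma \ref{lest} and Rellich's theorem, a subsequence of $I_{T_j}^*u_j$ converges in $L^2$ to a unit vector. This vector is orthogonal to $\mathcal V$ and to every eigensection with eigenvalue outside $\mathcal J$, which is impossible.
\end{proof}

\begin{cor}\label{csf}
The limit \eqref{sf} exists, and so does the limit $\spf'_\mu$ obtained by replacing $D_T$ with $\mD_T$. We have $\spf_\mu=\spf^0_\mu+\spf'_\mu$. If $\mu(K)$ is large, then $\spf_\mu=0$.
\end{cor}

\begin{proof}
Choose $\kappa>0$ so that
\begin{equation}\label{kappa}
D_\mu,\ \mD_{0,\mu}\ \text{and}\ D^F_\mu\ \text{have no eigenvalue in }[-\kappa,0).
\end{equation}
Let $0<\kappa'\leq\kappa$. By Proposition \ref{pspec}(b), $D(s,T)_\mu$ has no eigenvalue in $[-\kappa,-\kappa']$ for large $T$ and all $s$. So the inner limits exist and are the same for $\kappa$ and $\kappa'$. The identity follows from the homotopy invariance of the spectral flow on $[0,2]\times[0,T_0]$.

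Only finitely many weights occur in $\ker D$. So for large $\mu(K)$, \eqref{square} gives $D_{T,\mu}^2\geq D_\mu^2\geq c>0$ for all $T\geq0$, and $\spf_\mu=0$.
\end{proof}

\section{Exact localization formula}\label{s3}

We prove the distributional formula in Section \ref{s31}. In Section \ref{s32} we show that the terms $w_{\alpha,\bk}$ with $|\bk|>d_\alpha$ have integral coefficients. In Section \ref{s33} we deduce Theorems \ref{tB} and \ref{tC}. Section \ref{s34} treats boundaries and the two examples.

\subsection{A proof of Theorem \ref{tA}}\label{s31}

For a cut-off $\omega$ as in \eqref{psi}, put
\[
h_\mu(T)=\tr\big[-ic(K^Y)\phi_\omega'(\mD_{T,\mu})\big],
\]
where $c=c_2$. This is the integrand in \eqref{var} for the family $\mD_T$.

\begin{lemma}\label{lkey}
For every $\delta$ there is $\var>0$ such that, if $\omega$ is supported in $[-\var,\var]$, then
\begin{equation}\label{h1}
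\sum_\mu h_\mu(T)g^\mu=0\qquad(g\in G_\delta,\ T\geq0),
\end{equation}
and there are $C,p$ such that
\begin{equation}\label{h2}
|h_\mu(T)|\leq C\jm^p(1+T)^{-2}\qquad(\mu\in\wG,\ T\geq0).
\end{equation}
\end{lemma}

\begin{proof}
Let $k_T(y,y')$ be the smooth kernel of
\[
\phi_\omega'(\mD_T)=\frac1\pi\int_0^\infty\omega(a)\cos(a\mD_T)\,da .
\]
The propagation speed of $\cos(a\mD_T)$ is $1$ for the metric with $s=1$, whatever $T$ is. So $k_T(y,y')=0$ if the distance between $y$ and $y'$ exceeds $\var$.

Take $\var<\var_0$. By \eqref{split} and uniqueness for the wave equation, $\cos(a\mD_T)$ commutes with $\tau$ on sections supported in $\mU_{2\var_0}$ when $|a|\leq\var$. Hence $k_T(y,y')$ commutes with $\tau$ for $y,y'\in\mU_{2\var_0}$. Since $g$ commutes with $\tau$ and $c(K^Y)$ anticommutes with it,
\begin{equation}\label{pointwise}
\tr\big[g\,c(K^Y)k_T(g^{-1}y,y)\big]=0\qquad(y\in\mU_{2\var_0},\ g\in G).
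\end{equation}
An element of $G_\delta$ moves every $y\notin\mU_{2\var_0}$ by at least $c\delta$. If $\var<c\delta$, then $k_T(g^{-1}y,y)=0$ at these points. Integration over $Y$ gives \eqref{h1}.

By \eqref{pointwise}, $\tr[g\chi c(K^Y)\phi_\omega'(\mD_T)]$ vanishes on all of $G$, and so do its Fourier coefficients. Let $(u_l)$ be an orthonormal eigenbasis of $\mD_{T,\mu}$, with eigenvalues $\lambda_l$. Then
\[
h_\mu(T)=\sum_l\phi_\omega'(\lambda_l)\big\langle-i(1-\chi)c(K^Y)u_l,u_l\big\rangle .
\]
We have $1-\chi\leq C\rho^4$. For $T\geq1$, Lemma \ref{lest} therefore bounds the scalar product by $C\jm^2(1+|\lambda_l|)^2T^{-2}$. For $T\leq1$ it is bounded by a constant. Since $\phi_\omega'$ is a Schwartz function, \eqref{h2} follows from Proposition \ref{pspec}(a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{tA}]
Let $f\in C_c^\infty(G\setminus A)$. The numbers $f_\mu=\int_Gf(g)g^\mu dg$ decrease rapidly. Choose $\delta$ so that $f$ is supported in $G_\delta$, and take $\var$ and $\omega$ as in Lemma \ref{lkey}.

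Fix $\mu$, choose $\kappa$ as in \eqref{kappa}, and put $\widetilde\psi=\psi_\omega+1_{[-\kappa,0)}$. By \eqref{var},
\[
\tr\widetilde\psi(\mD_{T_0,\mu})-\tr\psi_\omega(\mD_{0,\mu})
=\spf\{\mD_{T,\mu}+\kappa\}_{0\leq T\leq T_0}-\int_0^{T_0}h_\mu(T)\,dT .
\]
The function $\widetilde\psi$ decreases rapidly and is continuous except at $-\kappa$. By Proposition \ref{pspec}, the first term tends to $\tr\widetilde\psi(D^F_\mu)=\tr\psi_\omega(D^F_\mu)$ as $T_0\to+\infty$. Therefore
\begin{equation}\label{weightwise}
\tr\psi_\omega(\mD_{0,\mu})=\tr\psi_\omega(D^F_\mu)-\spf'_\mu+\int_0^\infty h_\mu(T)\,dT .
\end{equation}
The two traces and the integral grow at most polynomially in $\mu$, by Proposition \ref{pspec}(a), Lemma \ref{lF} and \eqref{h2}. So the same is true of $\spf'_\mu$ and $\spf_\mu$. With Lemma \ref{lF} and Corollary \ref{csf}, this proves all assertions except \eqref{main}.

Multiply \eqref{weightwise} by $f_\mu$ and sum over $\mu$. By \eqref{h2} we may exchange the sum and the integral, and by \eqref{h1} the integral contributes zero. Thus
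\begin{equation}\label{band}
\int_Gf(g)\tr[g\psi_\omega(\mD_0)]\,dg=\sum_\mu f_\mu\big(\tr\psi_\omega(D^F_\mu)-\spf'_\mu\big).
\end{equation}
Now choose $\omega$ equal to $1$ near $0$, and apply \eqref{band} to $\omega\omega_t$. The difference
\[
\psi_{\omega\omega_t}(x)-\psi_t(x)=\frac1\pi\int_0^\infty(1-\omega(a))e^{-a^2/4t}\,\frac{\sin ax}{a}\,da
\]
tends to $0$ in the Schwartz space as $t\to0$. By Weyl's estimate and Lemma \ref{lF}, replacing $\psi_{\omega\omega_t}$ with $\psi_t$ changes both sides of \eqref{band} by $o(1)$. We pass to the limit by Proposition \ref{pmodel} on the left, and by Lemma \ref{lF} and dominated convergence on the right. The result is
\[
\int_Gf(g)\bar\eta_g(D)\,dg+\sum_\mu f_\mu\spf^0_\mu=\sum_\mu f_\mu\big(\bar\eta(D^F_\mu)-\spf'_\mu\big).
\]
Since $\spf_\mu=\spf^0_\mu+\spf'_\mu$, this is \eqref{main}.
\end{proof}

\subsection{The $\gamma$-filtration}\label{s32}

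A difference $V_+-V_-$ of Hermitian bundles with connection on $X$ vanishes in the differential $K$-group $\widehat K^0(X)$ exactly when there is a stable isomorphism between $V_+$ and $V_-$ whose Chern--Simons form is exact \cite[Definition 2.5]{LM20}. The proof below follows that of \cite[Theorem 2.11]{LM20}, but uses a skeleton in place of the whole Grassmannian.

\begin{prop}\label{pgamma}
Let $X$ be a closed manifold of dimension at most $2d-1$, carrying a principal bundle with connection for a product $U$ of unitary groups. Let $\xi$ be a virtual representation of $U$ whose character vanishes to order at least $d+1$ at the identity. Then the associated virtual bundle $\xi_X$ vanishes in $\widehat K^0(X)$.

If $X$ is an odd dimensional spin$^c$ manifold, then $\bar\eta(D^X\otimes\xi_X\otimes V)\in\Z$ for every Hermitian bundle $V$ with connection.
\end{prop}

\begin{proof}
For any $U$-connection on any manifold, the Chern character form of $\xi$ has components only in degrees $\geq2d+2$. In particular it vanishes on $[0,1]\times X$. So the class of $\xi_X$ in $\widehat K^0(X)$ does not depend on the connection.

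Classify the principal bundle by a map $f$ into a product of Grassmannians. Let $\Sigma$ be the union of the Schubert cells of real dimension at most $2d$, and let $O$ be an open neighbourhood which deformation retracts onto $\Sigma$. By cellular approximation we may take $f$ smooth with values in $O$. We may also assume that the connection is pulled back from $O$.

The complex $\Sigma$ has only even cells. Hence $H^{\rm odd}(O,\R)=0$, and the Chern character is injective on $K^0(\Sigma)$. For degree reasons, the class of $\xi$ in $K^0(\Sigma)$ is therefore zero. Choose a smooth stable isomorphism between its two parts over $O$, with Chern--Simons form $\vartheta$. The form $d\vartheta$ has degrees $\geq2d+2$. So the components of $\vartheta$ of degree at most $2d-1$ are closed, hence exact. Thus $f^*\vartheta$ is exact, which proves the first assertion. The second follows from \eqref{CS} for the trivial group.
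\end{proof}

The coefficient of $x^i$ in the sum inverted in \eqref{Pk} is $\gamma^i(V-r)$. Its character is the $i$-th elementary symmetric function of $e^{u_1}-1,\dots,e^{u_r}-1$, where the $e^{u_j}$ are the eigenvalues. It vanishes to order at least $i$. So any product $\prod_j\gamma^{i_j}(V_j-\operatorname{rk}V_j)$ with $\sum_ji_j>d$ vanishes in $\widehat K^0(X)$. This answers the first question in \cite[Remark 2.12]{LM20}.

Likewise, the character of $P_{\alpha,\bk}$ vanishes to order at least $|\bk|$. Applying Proposition \ref{pgamma} to each weight component of $E|_{F_\alpha}$, we get
\begin{equation}\label{integral}
\bar\eta_g(D^{F_\alpha}\otimes P_{\alpha,\bk}\otimes E)\in\Z[\wG]\qquad\text{if }|\bk|>d_\alpha .
\end{equation}

\subsection{A proof of Theorems \ref{tB} and \ref{tC}}\label{s33}

Consider the formal series supported in some half-space $\{\mu:\mu(K)\leq C\}$. If $\beta(K)>0$, multiplication by $1-g^{-\beta}$ is bijective on these series, and its inverse is multiplication by $\sum_{j\geq0}g^{-j\beta}$. So $\mE_K$ is well defined, $\R[\wG]$-linear and injective. The coefficients of $\mE_K(f)$ grow at most polynomially. The resulting distribution equals $f$ wherever the denominator of $f$ is nonzero, as one sees on multiplying by that denominator.

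By \eqref{Pk}, the following identity holds for the standard representation $V$ of $U(r)$, in $R(U(r))[[y]]$:
\[
\sum_k\Sym^k(V)y^k=\Big(\sum_i\Lambda^i(V)(-y)^i\Big)^{-1}=(1-y)^{-r}\sum_kP_k(V)\Big(\frac{-y}{1-y}\Big)^k .
\]
Isomorphic representations give isomorphic bundles with connection, and $\bar\eta$ is additive. Taking $V=N_{\alpha,v}^*$ and $y=g^{-v}$, we obtain
\begin{equation}\label{resum}
\sum_\mu\bar\eta(D^F_\mu)g^\mu=\sum_{\alpha,\bk}\mE_K(w_{\alpha,\bk}).
\end{equation}
The series $\mE_K(w_{\alpha,\bk})$ is supported in $\{\mu(K)\leq C-c|\bk|\}$. So each coefficient on the right is a finite sum.

\begin{prop}\label{prat}
There is $\mR\in\R[\wG][\Theta^{-1}]$ such that $\bar\eta_g(D)=\mR(g)$ whenever $\Theta(g)\neq0$, and
\begin{equation}\label{expansion}
\mE_K(\mR)=\sum_\mu\big(\bar\eta(D^F_\mu)-\spf_\mu\big)g^\mu .
\end{equation}
\end{prop}

\begin{proof}
Consider the series
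\[
u=\sum_\mu\big(\bar\eta(D^F_\mu)-\spf_\mu\big)g^\mu-\sum_{(\alpha,\bk)\in\mI_0}\mE_K(w_{\alpha,\bk}).
\]
By \eqref{integral} and \eqref{resum}, its coefficients are integers. By Theorem \ref{tA}, they are supported in a half-space $\{\mu(K)\leq C\}$, and $u$ is a distribution on $G$ which equals $Q_{\mI_0}$ on $\{\Theta\neq0\}$.

By \eqref{w} and \eqref{growth}, $\Theta^pQ_{\mI_0}\in L^\infty(G)$ for some integer $p$. The distribution $\Theta^pu-\Theta^pQ_{\mI_0}$ has finite order and is supported in $\{\Theta=0\}$. It is therefore annihilated by a power of $\Theta$ \cite[Theorem 2.3.3]{Ho}. So for large $q$, $\Theta^qu=\Theta^qQ_{\mI_0}$ is a bounded function with integral Fourier coefficients. By Parseval's identity it is a Laurent polynomial $\Pi$. Then $u=\mE_K(\Pi/\Theta^q)$, and we take $\mR=\Pi/\Theta^q+\sum_{\mI_0}w_{\alpha,\bk}$.
\end{proof}

We use the following consequence of the comparison theorem of Liu and Ma (\cite[Theorems 0.1 and 0.2]{LM22}, restated in \cite[Theorems 1.9 and 1.10]{LM20}). For a circle action, an element $g$ with $Y^g\neq\emptyset$, and a nonzero $X$ in the Lie algebra,
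\begin{equation}\label{pole}
\bar\eta_{ge^{tX}}(D)=O\big(|t|^{-(\dim Y^g+1)/2}\big)\qquad(t\to0).
\end{equation}

\begin{proof}[Proof of Theorem \ref{tB}]
We show that $\Delta\mR\in\R[\wG]$, and may assume $\mR\neq0$. Up to units, the irreducible factors of $\Theta$ in $\C[\wG]$ have the form $g^\beta-\zeta$, where $\beta$ is primitive, $\beta(K)>0$, and $\zeta$ is a root of unity. Fix one of them, and let $l$ be the order of $\zeta$. Write
\[
\mR=(g^\beta-\zeta)^{-e}\,\mR_1/\mR_2
\]
with Laurent polynomials $\mR_1,\mR_2$ prime to $g^\beta-\zeta$. We must prove that $e\leq e_{\beta,l}$.

The set $\mathcal C=\{g\in G:g^\beta=\zeta\}$ is a translate of a subtorus. It generates $H_{\beta,l}$, and its torsion points are dense in it. The zero set of $\mR_1\mR_2$ is nowhere dense in $\mathcal C$. So is the intersection of $\mathcal C$ with any isotropy group which does not contain $\mathcal C$. Choose a torsion point $g\in\mathcal C$ outside these finitely many closed sets. Then $Y^g=Y^{H_{\beta,l}}$.

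Write $g=e^X$. By adding an element of $\ker(\exp)$ to $X$, we arrange that $\beta'(X)\neq0$ for all $\beta'\in\mathcal B$. Then $\exp(\R X)$ is a circle containing $g$. For small $t\neq0$ we have $\Theta(ge^{tX})\neq0$, and $|\bar\eta_{ge^{tX}}(D)|=|\mR(ge^{tX})|$ is comparable with $|t|^{-e}$. If $Y^g=F$, then $e\leq0$, because the $\eta$-invariant is continuous on $G\setminus A$. Otherwise $e\leq e_{\beta,l}$, by \eqref{pole} for this circle.

Thus $\Delta\mR\in\R[\wG]$. By continuity, $\bar\eta_g(D)=\mR(g)$ on all of $G\setminus A$. Multiplying \eqref{expansion} by $\Delta$ gives the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tC}]
We have $Q_\mI=\mR-\sum_\mI w_{\alpha,\bk}\in\mathcal A_K$, and no term has a pole on $G\setminus A$. Formula \eqref{exact} follows from \eqref{resum} and \eqref{expansion}. Its terms have integral coefficients by \eqref{integral}.

Let $|\bk|\leq d_\alpha$, and let $\beta,\zeta,l$ be as in the preceding proof. The order of the pole of $w_{\alpha,\bk}$ along $g^\beta=\zeta$ is at most $\sum'_v(r_{\alpha,v}+k_v)$, where the sum is over the weights $v$ trivial on $H_{\beta,l}$. If there is such a weight, then $Y^{H_{\beta,l}}\neq F$, and the component of $Y^{H_{\beta,l}}$ through $F_\alpha$ has dimension $2d_\alpha-1+2\sum'_vr_{\alpha,v}$. So the order is at most $e_{\beta,l}$, and $\Delta w_{\alpha,\bk}\in\R[\wG]$.

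Hence $\Delta Q_{\mI_0}$ is a Laurent polynomial. It equals $\Delta\,\mE_K(Q_{\mI_0})$, so its coefficients are integers. Finally, $Q_\mI-Q_{\mI_0}$ is a rational function with integral coefficients by \eqref{integral}.
\end{proof}

\subsection{Boundaries and examples}\label{s34}

The formal computation in \cite{LM20} starts from an expected localization of the Atiyah--Patodi--Singer index in each weight. That statement now follows from ours. See \cite{Z03} for a related formula on $\Z/k$-manifolds.

\begin{cor}
Suppose that $Y=\partial X$ for a compact spin$^c$ $G$-manifold $X$, that all the data extend equivariantly to $X$ with product structure near $Y$, and that $K^X$ vanishes only on $X^G$. Define $D^{X^G}_\mu$ in the same way as $D^F_\mu$. Then the multiplicity of $\mu$ in $\ind_{\rm APS}(D^X\otimes E)$ is
\[
\ind_{\rm APS}(D^{X^G}_\mu)+\spf_\mu .
\]
\end{cor}

\begin{proof}
If $X^g=X^G$, Donnelly's theorem \cite{Do78} reads
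\begin{equation}\label{Don}
\ind_{{\rm APS},g}(D^X\otimes E)=\int_{X^G}\td_g(\nabla^{TX},\nabla^L)\ch_g(\nabla^E)-\bar\eta_g(D).
\end{equation}
The normal bundle $N_X$ of $X^G$ enters the integrand through $\ch_g(\lambda_{-1}(N_X^*))^{-1}$, whose expansion is $\ch_g(\Sym(N_X^*))$. So the integral lies in $\mathcal A_K$, and the coefficient of $g^\mu$ in its expansion is the integral of the index density of $D^{X^G}_\mu$. By \cite{APS75} this coefficient is $\ind_{\rm APS}(D^{X^G}_\mu)+\bar\eta(D^F_\mu)$. Now apply $\mE_K$ to \eqref{Don} and use \eqref{expansion}.
\end{proof}

\begin{eg}[The denominator is optimal]\label{ex1}
Let $Y$ be the unit sphere of a representation with weights $v_1,\dots,v_n$, where all $v_j(K)>0$. Give it the spin$^c$ structure induced by the complex ball, and let $E$ be trivial. The ball has one fixed point, so \eqref{Don} gives
\[
\bar\eta_g(D)\equiv\prod_j(1-g^{-v_j})^{-1}\mod R(G).
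\]
Here $e_{\beta,l}$ is the number of $v_j$ which are trivial on $H_{\beta,l}$. So $\Delta=\prod_j(g^{v_j}-1)$, and no factor of $\Delta$ can be omitted.

In the simplest case \eqref{main} can be seen directly. Let $S^1$ rotate $Y=\R/2\pi\Z$ with $K^Y=\partial_\theta$, and let $D=-i\partial_\theta$. Then $D_T=D-T$, and $e^{ik\theta}$ has weight $-k$ and eigenvalue $k-T$. So $\spf_{-k}=-1$ for $k\geq0$, and the other spectral flows vanish. Formula \eqref{main} gives $\bar\eta_g(D)=\sum_{k\geq0}g^{-k}=(1-g^{-1})^{-1}$.
\end{eg}

\begin{eg}[The truncation is optimal]\label{ex2}
Let $d\geq1$ and $X=S^1\times\C P^{d-1}$. Let $M$ be the tensor product of $\mathcal O(1)$ with a flat line bundle of holonomy $e^{2\pi i\theta}$ on $S^1$. Let $Y$ be the sphere bundle of $M\oplus\R$ with a connection metric, and let $G=S^1$ rotate $M$. The vertical tangent bundle is an equivariant complex line bundle, so $Y$ has an equivariant spin$^c$ structure. The fixed point set consists of two copies $F_\pm$ of $X$, each with normal bundle $M$.

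Take for $E$ a power of the vertical tangent bundle such that the weights $a_\pm$ of $\mS_{F_\pm}\otimes E$ are different. Since $P_d(M^*)=(1-M^*)^d$, we have
\[
w_{+,d}+w_{-,d}=\frac{\eta_+g^{a_+}+\eta_-g^{a_-}}{(1-g^{-1})(1-g)^d},\qquad
\eta_\pm=\bar\eta\big(D^{F_\pm}\otimes(1-M^*)^d\otimes E\big).
\]
By \eqref{CS},
\[
\eta_+(\theta)-\eta_+(0)\equiv\pm\int_{[0,\theta]\times X}c_1(M)^d=\pm\,\theta\cdot d\mod\Z .
\]
So $\eta_+$ is irrational for suitable $\theta$, and then $w_{+,d}+w_{-,d}$ is not a rational function with integral coefficients. By Theorem \ref{tC}, the conclusion of Theorem \ref{tLM} holds for $\mN=d$. It therefore fails for $\mN=d-1$.
\end{eg}

\end{document}
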